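\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\DeclareMathOperator{\tp}{tp}

\title{A short proof of witnessing and transitivity in NSOP$_{1}$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernikov, Kim, and Ramsey proved that, over arbitrary sets in an NSOP$_{1}$ theory with existence, Kim-independence is transitive and $\ind^{K}$-Morley sequences witness Kim-dividing. We give a short proof of both statements from Kim's lemma, symmetry, and the array criterion for SOP$_{1}$. We also give a direct derivation of symmetry from the other two ingredients.
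\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper gives a new proof of the main theorem of Chernikov, Kim, and Ramsey \cite{CKR} on Kim-independence in NSOP$_{1}$ theories. Kaplan and Ramsey introduced Kim-independence over models in \cite{KR20}, and established transitivity and witnessing over models in \cite{KR21}. Dobrowolski, Kim, and Ramsey \cite{DKR} defined it over arbitrary sets and proved Kim's lemma and symmetry there, assuming the existence axiom for non-forking. (That axiom does not follow from NSOP$_{1}$, by an example of Mutchnik \cite{Mut}.) The result that concerns us is the following \cite[Theorems 2.4 and 2.8]{CKR}.

\begin{mainthm}
Let $T$ be an NSOP$_{1}$ theory with existence.
\begin{enumerate}
\item \emph{Transitivity:} if $A \subseteq B$, $a \ind^{K}_{A} B$, and $a \ind^{K}_{B} c$, then $a \ind^{K}_{A} Bc$.
\item \emph{Witnessing:} if $\langle a_{i} : i < \omega \rangle$ is an $\ind^{K}$-Morley sequence over $A$ and $\varphi(x;a_{0})$ Kim-divides over $A$, then $\{\varphi(x;a_{i}) : i < \omega\}$ is inconsistent.
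\end{enumerate}
\end{mainthm}

The proof in \cite{CKR}, which is modeled on \cite{KR21}, begins with transitivity. It takes two transfinite constructions of indiscernible trees and a strengthened independence theorem for Lascar strong types. Witnessing is then deduced with the help of local character \cite{KRS}, which must first be transferred from models to sets. The versions for positive logic \cite{DK} and for hyperimaginaries \cite{Bos} also go through trees. The abstract treatment over models in \cite{MG} obtains witnessing from symmetry, but has transitivity as a hypothesis.

We go in the opposite order. To prove witnessing, we build an array with two rows, one a copy of the given sequence and the other a non-forking independent sequence, so that the two entries of each column have the same type over the earlier columns. The point is to \emph{keep the two rows Kim-independent from each other}. The next column can then be read off from a single Morley sequence (Lemma \ref{column}). By NSOP$_{1}$, a formula is consistent along one row exactly when it is consistent along the other, which gives witnessing. Transitivity follows in a few lines. The whole proof is Section \ref{main section}, and it uses no trees, no independence theorem, no Lascar strong types, and no local character.

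Several ingredients come from Kaplan and Ramsey. Comparing a sequence with a Morley sequence by means of an array is how they treat tree Morley sequences \cite[Proposition 5.13]{KR20}. In Lemma \ref{column}, the preliminary reduction and the device of pairing coordinates from different terms of a Morley sequence are adapted from their proof of the weak independence theorem \cite[Proposition 6.1]{KR20}. In Theorem \ref{transitivity} we reverse a Morley sequence over the larger base, as they do with coheir sequences in \cite[Lemma 3.1]{KR21}. As far as we know, Lemma \ref{column} and the resulting construction of the array are new.

Apart from generalities on forking, we quote Facts \ref{array}, \ref{kim}, and \ref{symmetry}, all of which are also inputs to \cite{CKR}. The proof of Kim's lemma in \cite{DKR} draws on trees and on the theory over models from \cite{KR20}, and we do not simplify it. The proof of symmetry in \cite{DKR} needs a repair, which was supplied in \cite[Lemmas 1.15 and 1.16]{CKR}. So that nothing here depends on \cite{CKR} even indirectly, Section \ref{symmetry section} gives an independent proof of symmetry. A reader who accepts symmetry may stop after Section \ref{main section}.

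\section{Preliminaries}

Fix a complete $L$-theory $T$ with monster model $\mathbb{M}$. Sets and tuples are small, but tuples may be infinite or empty. We write $a_{J}$ for $(a_{j})_{j \in J}$, and use $a_{<i}$, $a_{\leq i}$, and $a_{>i}$ in the same way.

\begin{defn}
Let $A$ be a set of parameters.
\begin{enumerate}
\item We write $a \ind^{f}_{A} b$ when $\tp(a/Ab)$ does not fork over $A$.
\item An infinite $A$-indiscernible sequence $\langle a_{i} : i \in I \rangle$ is a \emph{Morley sequence} over $A$ when $a_{i} \ind^{f}_{A} a_{<i}$ for every $i$.
\item $T$ has \emph{existence} when no complete type forks over its domain. Equivalently, over any set, every tuple starts a Morley sequence.
\item A formula $\varphi(x;a)$ \emph{Kim-divides} over $A$ when $\{\varphi(x;a_{i}) : i < \omega\}$ is inconsistent for some Morley sequence $\langle a_{i} : i < \omega \rangle$ over $A$ starting with $a$.
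\item We write $a \ind^{K}_{A} b$ when $\tp(a/Ab)$ implies no formula that Kim-divides over $A$. An \emph{$\ind^{K}$-Morley sequence} is defined as in (2), with $\ind^{K}$ in place of $\ind^{f}$.
\end{enumerate}
\end{defn}

The following statements are standard and hold in any theory; see, e.g., \cite{Kim}. The first comes from base monotonicity and left transitivity of $\ind^{f}$.

\begin{fact} \label{standard}
Let $A$ be a set of parameters.
\begin{enumerate}
\item If $\langle a_{i} : i \in I \rangle$ is Morley over $A$ and $J < J'$ are subsets of $I$, then $a_{J'} \ind^{f}_{A} a_{J}$. Hence, if we cut a Morley sequence of length $\omega$ into consecutive blocks of length $n$ and keep the same subtuple of each block, we again get a Morley sequence.
\item If $c \ind^{f}_{A} a$ and $J$ is an $A$-indiscernible sequence starting with $a$, then some $J' \equiv_{Aa} J$ is $Ac$-indiscernible.
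\item (Ramsey) For every sequence $I$ of length $\omega$ there is an $A$-indiscernible sequence $I'$ of length $\omega$ realizing the EM-type of $I$ over $A$. We say $I'$ is \emph{extracted} from $I$ over $A$. If $I$ is indiscernible over $A_{0} \subseteq A$, then $I' \equiv_{A_{0}} I$.
\item (Erd\H{o}s--Rado) Let $\kappa$ be large enough in terms of $|T|$, $|A|$, and the length of the tuples $a_{i}$. For every $\langle a_{i} : i < \kappa \rangle$ there is an $A$-indiscernible $\langle a'_{i} : i < \omega \rangle$ such that, for each $n$, we have $a'_{0} \ldots a'_{n} \equiv_{A} a_{i_{0}} \ldots a_{i_{n}}$ for some $i_{0} < \ldots < i_{n}$.
\end{enumerate}
\end{fact}

We use the property SOP$_{1}$ only through the following criterion.

\begin{fact}[{\cite[Lemma 5.1]{CR}, \cite[Proposition 2.4]{KR20}}] \label{array}
$T$ has SOP$_{1}$ if and only if there are a formula $\varphi(x;y)$, some $k < \omega$, and pairs $\langle (b_{i},c_{i}) : i < \omega \rangle$ such that:
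\begin{enumerate}
\item $b_{i} \equiv_{b_{<i}c_{<i}} c_{i}$ for all $i$;
\item $\{\varphi(x;b_{i}) : i < \omega\}$ is consistent;
\item $\{\varphi(x;c_{i}) : i < \omega\}$ is $k$-inconsistent.
\end{enumerate}
\end{fact}

The criterion also applies to infinite tuples, and to $\varphi \in L(A)$ if (1) holds over $A$. To see this, discard the coordinates not mentioned in $\varphi$ and append its parameters to every $b_{i}$ and $c_{i}$.

\emph{For the rest of the paper, $T$ is NSOP$_{1}$ with existence.}

\begin{fact}[{\cite[Theorem 3.5 and Proposition 4.1]{DKR}}] \label{kim}
Let $A$ be a set of parameters.
\begin{enumerate}
\item Kim's lemma: if $\varphi(x;a)$ Kim-divides over $A$, then $\{\varphi(x;a_{i}) : i < \omega\}$ is inconsistent for every Morley sequence $\langle a_{i} : i < \omega \rangle$ over $A$ in $\tp(a/A)$.
\item A formula that implies a finite disjunction of formulas Kim-dividing over $A$ itself Kim-divides over $A$. Consequently $\ind^{K}$ has extension: if $a \ind^{K}_{A} b$, then for every $c$ there is $a' \equiv_{Ab} a$ with $a' \ind^{K}_{A} bc$.
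\end{enumerate}
\end{fact}

By (2), $a \ind^{K}_{A} b$ holds exactly when no formula in $\tp(a/Ab)$ Kim-divides over $A$. So $\ind^{K}$, like $\ind^{f}$, is invariant and has monotonicity and finite character on both sides. In particular, Morley and $\ind^{K}$-Morley sequences remain such when they are stretched, by compactness, to other infinite index orders.

\begin{fact}[{\cite[Corollary 4.9]{DKR}; reproved in Section \ref{symmetry section}}] \label{symmetry}
Symmetry: if $a \ind^{K}_{A} b$, then $b \ind^{K}_{A} a$.
\end{fact}

We will apply Kim's lemma in the following familiar form, whose proof does not use symmetry.

\begin{lem} \label{criterion}
The following are equivalent:
\begin{enumerate}
\item $a \ind^{K}_{A} b$.
\item For every Morley sequence $I = \langle b_{i} : i < \omega \rangle$ over $A$ starting with $b$, there is $a' \equiv_{Ab} a$ such that $I$ is $Aa'$-indiscernible.
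\item Some Morley sequence $I$ over $A$ starting with $b$ is $Aa$-indiscernible.
\end{enumerate}
Moreover, $a \ind^{K}_{A} I$ for every $I$ as in (3).
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2) Let $p(x;b) = \tp(a/Ab)$. By (1) and compactness, some $a''$ realizes $\bigcup_{i} p(x;b_{i})$. Extract $I'$ from $I$ over $Aa''$, and let $a'$ be the image of $a''$ under an $A$-automorphism taking $I'$ to $I$.

(2)$\Rightarrow$(3) This follows from existence and an automorphism over $Ab$.

(3)$\Rightarrow$(1) Each formula of $\tp(a/Ab)$ is consistent along $I$, so none Kim-divides over $A$, by Kim's lemma.

For the last assertion, apply (3)$\Rightarrow$(1) to the blocks of length $n$ in $I$, for each $n$, and use indiscernibility and finite character.
\end{proof}

\section{Witnessing and transitivity} \label{main section}

\subsection{Preliminary lemmas}

The first lemma, which again does not use symmetry, makes two tuples jointly independent from a third.

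\begin{lem} \label{join}
Let $I$ be a Morley sequence over $A$ of length $\omega$, starting with $b$, which is both $Ac$-indiscernible and $Ae$-indiscernible. Then there is $e'$ with $e' \equiv_{Ab} e$, $e' \equiv_{Ac} e$, and $ce' \ind^{K}_{A} b$.
\end{lem}

\begin{proof}
Extract $I'$ from $I$ over $Ace$, so that $I' \equiv_{Ac} I$ and $I' \equiv_{Ae} I$. Let $e'$ be the image of $e$ under an $Ac$-automorphism taking $I'$ to $I$. Then $e' \equiv_{Ac} e$ and $e'I \equiv_{A} eI' \equiv_{A} eI$. Also $I$ is $Ace'$-indiscernible, so $ce' \ind^{K}_{A} b$ by Lemma \ref{criterion}.
\end{proof}

The second lemma adds a column $(u,v)$ to an array whose rows so far are $b$ and $c$.

\begin{lem} \label{column}
If $b \ind^{K}_{A} c$ and $b \ind^{K}_{A} e$, then there are $u$ and $v$ such that
\[
u \equiv_{Ab} e, \qquad u \equiv_{Abc} v, \qquad v \ind^{f}_{A} c, \qquad bu \ind^{K}_{A} cv.
\]
\end{lem}

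\begin{proof}
We may replace $e$ by any conjugate over $Ab$. By symmetry and Lemma \ref{criterion}, there is an $Ac$-indiscernible Morley sequence over $A$ starting with $b$, and we may assume it is also $Ae$-indiscernible. So by Lemma \ref{join} and symmetry, we may assume $b \ind^{K}_{A} ce$.

By Lemma \ref{criterion} and stretching, there is an $Ab$-indiscernible Morley sequence $\langle c_{i}e_{i} : i \leq \omega \rangle$ over $A$ with $c_{0}e_{0} = ce$. Put
\[
u = e_{\omega}, \qquad v = e_{1}.
\]
Indiscernibility gives $u \equiv_{Ab} e$ and $u \equiv_{Abc} v$, and $v \ind^{f}_{A} c$ because the sequence is Morley. Finally, the sequence $\langle c_{2i}e_{2i+1} : i < \omega \rangle$ starts with $cv$, is $Abu$-indiscernible, and is Morley over $A$ by Fact \ref{standard}(1). Hence $bu \ind^{K}_{A} cv$ by Lemma \ref{criterion}.
\end{proof}

\subsection{Witnessing and transitivity}

Our argument for witnessing gives its converse at the same time.

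\begin{thm} \label{witnessing}
Let $\langle a_{i} : i < \omega \rangle$ be an $\ind^{K}$-Morley sequence over $A$. Then $\varphi(x;a_{0})$ Kim-divides over $A$ if and only if $\{\varphi(x;a_{i}) : i < \omega\}$ is inconsistent.
\end{thm}

\begin{proof}
Stretch the sequence to $\langle a_{i} : i < \kappa \rangle$, with $\kappa$ large enough for Erd\H{o}s--Rado. By induction on $i < \kappa$, we choose $b_{i}$ and $c_{i}$ so that:
\begin{enumerate}[(a)]
\item $b_{\leq i} \equiv_{A} a_{\leq i}$;
\item $b_{i} \equiv_{Ab_{<i}c_{<i}} c_{i}$;
\item $c_{i} \ind^{f}_{A} c_{<i}$;
\item $b_{\leq i} \ind^{K}_{A} c_{\leq i}$.
\end{enumerate}
At stage $i$ we have $b_{<i} \equiv_{A} a_{<i}$ and $b_{<i} \ind^{K}_{A} c_{<i}$. This is trivial for $i = 0$, and at limits it follows from finite character. Choose $e$ with $b_{<i}e \equiv_{A} a_{<i}a_{i}$. As $a_{i} \ind^{K}_{A} a_{<i}$, symmetry gives $b_{<i} \ind^{K}_{A} e$. Apply Lemma \ref{column} to $b_{<i}$, $c_{<i}$, and $e$, and put $(b_{i},c_{i}) = (u,v)$. The four conclusions of the lemma give (a)--(d).

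By Erd\H{o}s--Rado, there is an $A$-indiscernible sequence $\langle (b'_{i},c'_{i}) : i < \omega \rangle$ that still satisfies (a), (b), and (c). Thus $\langle b'_{i} : i < \omega \rangle \equiv_{A} \langle a_{i} : i < \omega \rangle$, while $\langle c'_{i} : i < \omega \rangle$ is a Morley sequence over $A$ in $\tp(a_{0}/A)$. If $\varphi$ is inconsistent along either row, then by indiscernibility it is $k$-inconsistent along that row for some $k$. Since (b) is symmetric in the two rows, Fact \ref{array} shows that $\varphi$ is inconsistent along one row if and only if it is inconsistent along the other. By Kim's lemma, it is inconsistent along $\langle c'_{i} : i < \omega \rangle$ if and only if $\varphi(x;a_{0})$ Kim-divides over $A$.
\end{proof}

\begin{thm} \label{transitivity}
If $A \subseteq B$, $a \ind^{K}_{A} B$, and $a \ind^{K}_{B} c$, then $a \ind^{K}_{A} Bc$.
\end{thm}

\begin{proof}
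By symmetry and Lemma \ref{criterion}, the two hypotheses provide:
\begin{itemize}
\item a $B$-indiscernible Morley sequence $J$ over $A$ starting with $a$;
\item a $Bc$-indiscernible Morley sequence $\langle a_{i} : i \in \mathbb{Z} \rangle$ over $B$ with $a_{0} = a$.
\end{itemize}
We have $a_{>0} \ind^{f}_{B} a$ by Fact \ref{standard}(1). So by Fact \ref{standard}(2), some $J' \equiv_{Ba} J$ is $Ba_{>0}$-indiscernible. As $J'$ is Morley over $A$, Lemma \ref{criterion} gives $a_{>0} \ind^{K}_{A} a_{0}$. By symmetry and indiscernibility, the reversed sequence $\langle a_{-i} : i < \omega \rangle$ is therefore $\ind^{K}$-Morley over $A$.

This sequence is $Bc$-indiscernible, so every formula in $\tp(Bc/Aa)$ is consistent along it. By Theorem \ref{witnessing}, no such formula Kim-divides over $A$. Thus $Bc \ind^{K}_{A} a$, and symmetry gives $a \ind^{K}_{A} Bc$.
\end{proof}

\section{Symmetry} \label{symmetry section}

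We now prove Fact \ref{symmetry}. Of the preceding material we use only Facts \ref{standard}, \ref{array}, and \ref{kim} and Lemmas \ref{criterion} and \ref{join}. The induction in the next lemma is a finite version of the tree construction in \cite[Section 5]{KR20}. Since we ask for just one independent conjugate of $a$, the pigeonhole principle can take the place of tree indiscernibility.

\begin{lem} \label{one step}
If $a \ind^{K}_{A} d$, then there is $a' \equiv_{Ad} a$ with $a' \ind^{f}_{A} a$.
\end{lem}

\begin{proof}
Suppose not. Let $p(x;y) = \tp(da/A)$ and $q(y) = \tp(a/A)$. Then
\[
p(x;y) \cup p(x;y') \cup \{\neg \theta(y';y) : \theta \in L(A) \text{ and } \theta(y';a) \text{ forks over } A\}
\]
is inconsistent. By compactness, there is $\varphi(x;y) \in p$ such that
\begin{equation} \tag{$*$}
\varphi(x;e) \wedge \varphi(x;e') \text{ is inconsistent whenever } e,e' \models q \text{ and } e' \ind^{f}_{A} e.
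\end{equation}
Let $\mu = |T| + |A| + |y|$. An \emph{$n$-array over $C$} is a sequence $\langle (u_{i},v_{i}) : i < n \rangle$ of pairs of realizations of $q$ such that $u_{i} \equiv_{ACu_{<i}v_{<i}} v_{i}$ for all $i$ and the formulas $\varphi(x;v_{i})$ are pairwise inconsistent. Call a pair of tuples $(e,X)$ \emph{$n$-good} if $e \models q$, $e \ind^{K}_{A} X$, and, for every set $C$ of size at most $\mu$, the entries of $X$ include both an $n$-array $\langle (u_{i},v_{i}) : i < n \rangle$ over $C$ and a realization of
\[
\varphi(x;e) \wedge \bigwedge_{i<n} \varphi(x;u_{i}).
\]
Being $n$-good depends only on $\tp(eX/A)$. If there are $n$-good pairs for all $n$, then compactness yields an infinite array as in Fact \ref{array} with $k = 2$, contradicting NSOP$_{1}$. The pair $(a,d)$ is $0$-good, so it remains to pass from $n$ to $n+1$.

Let $(e,X)$ be $n$-good. By extension, there is $e' \equiv_{AX} e$ with $e' \ind^{K}_{A} eX$. By Lemma \ref{criterion} and stretching, there is an $Ae'$-indiscernible Morley sequence
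\[
Y = \langle e_{j}X_{j} : j < (2^{\mu})^{+} \rangle
\]
over $A$ starting with $eX$, and $e' \ind^{K}_{A} Y$. We check that $(e',Y)$ is $(n+1)$-good.

Given $C$ of size at most $\mu$, choose $j < l$ with $e_{j} \equiv_{AC} e_{l}$ by the pigeonhole principle, and put $(u_{0},v_{0}) = (e_{j},e_{l})$. The pair $(e_{j},X_{j})$ is $n$-good. Hence $X_{j}$ includes an $n$-array $\langle (u_{i},v_{i}) : 1 \leq i \leq n \rangle$ over $Cu_{0}v_{0}$ and a realization $d'$ of $\bigwedge_{i \leq n} \varphi(x;u_{i})$. Since $v_{0} \ind^{f}_{A} X_{j}$, condition $(*)$ shows that $\varphi(x;v_{0})$ is inconsistent with each $\varphi(x;v_{i})$ for $i \geq 1$. So $\langle (u_{i},v_{i}) : i \leq n \rangle$ is an $(n+1)$-array over $C$. Lastly,
\[
e'X_{j} \equiv_{A} e'X \equiv_{A} eX \equiv_{A} u_{0}X_{j},
\]
so $d'$ also realizes $\varphi(x;e')$.
\end{proof}

\begin{thm}
If $a \ind^{K}_{A} d$, then $d \ind^{K}_{A} a$.
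\end{thm}

\begin{proof}
Let $\kappa$ be large enough for Erd\H{o}s--Rado over $Ad$. We choose $a_{i} \equiv_{Ad} a$ for $i < \kappa$, beginning with $a_{0} = a$, so that
\[
a_{i} \ind^{f}_{A} a_{<i} \qquad \text{and} \qquad a_{\leq i} \ind^{K}_{A} d.
\]
At stage $i > 0$, put $X = a_{<i}$, so that $X \ind^{K}_{A} d$ by finite character. By Lemma \ref{criterion}, there is an $AX$-indiscernible Morley sequence $D$ over $A$ of length $\omega$ starting with $d$, and $X \ind^{K}_{A} D$. Lemma \ref{one step}, applied to $X$ and $D$, gives $X' \equiv_{AD} X$ with $X' \ind^{f}_{A} X$. Now $D$ is indiscernible both over $AX$ and over $AX'$. By Lemma \ref{join}, there is $X''$ with
\[
X'' \equiv_{Ad} X' \equiv_{Ad} X, \qquad X'' \equiv_{AX} X', \qquad XX'' \ind^{K}_{A} d.
\]
In particular $X'' \ind^{f}_{A} X$. Take $a_{i}$ to be the subtuple of $X''$ corresponding to $a_{0}$.

By Erd\H{o}s--Rado and an automorphism over $Ad$, we obtain an $Ad$-indiscernible Morley sequence over $A$ starting with $a$. Therefore $d \ind^{K}_{A} a$ by Lemma \ref{criterion}.
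\end{proof}

\end{document}
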